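\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1}. (#2)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Surface relaxation in atomistic models with voids]{Surface relaxation in atomistic models for elastic materials with voids, with and without curvature regularization}
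\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedrich, Kreutz, and Zemas derived a linearized energy for solids with voids from a three-dimensional atomistic model with a dominant curvature penalization. We determine, in every dimension, what happens when this penalization is weakened or removed. If displacements are large compared to the lattice spacing, we compute the $\Gamma$-limit for every asymptotic weight of the penalization, under structural assumptions which include mass-spring systems, and find the exact range in which their limit is valid. Without penalization, and for arbitrary strain scalings, we characterize the subsequential $\Gamma$-limits by a cell formula. A collapsed void may cost less than two free surfaces, and its cost may depend on the crack opening.
\end{abstract}

\maketitle

\section{Introduction}

The growth of voids in a stressed crystal is a basic example of a stress driven rearrangement instability: removing material relieves elastic energy and creates surface energy. In linearized elasticity, this competition is described by functionals of the form
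\begin{equation}\label{limit}
\F_{f,g}(u,E):=\frac12\int_{U\setminus E}\mathcal Q(e(u)Z)\,dx+\int_{U\cap\partial^*E}f(\nu_E)\,d\Hd+\int_{J_u\setminus\partial^*E}g([u],\nu_u)\,d\Hd .
\end{equation}
Here $E$ is the void, the displacement $u$ belongs to the space $GSBD^2$ of \cite{DM}, and the first integrand is a positive definite quadratic form of the strain $e(u)$. The last term accounts for voids which have collapsed into cracks. When \eqref{limit} arises by relaxing a continuum model, one has $g=2f$, see \cite{BCS,CF}.

Linearized elasticity was derived from atomistic models in \cite{BSV,S}, and planar films with a free surface were treated in \cite{KP}. For voids in dimension three, \textsc{Friedrich, Kreutz, and Zemas} \cite{FKZ} consider, on a lattice of spacing $\eps$, the sum of a frame-indifferent elastic energy with strains of order $\delta_\eps$, a discrete perimeter, and a discrete curvature energy. The latter charges an amount of order $\lambda_\eps\eta_\eps^{d-1}$ to each cube of a mesoscopic size $\eta_\eps$ in which the void is not flat. In their notation, $\lambda_\eps$ is a multiple of $\gamma_\eps\eta_\eps^{-q}$. Assuming
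\begin{equation}\label{old}
\lambda_\eps\to\infty,\qquad \lambda_\eps\eta_\eps\to0,\qquad \gamma_\eps\delta_\eps^{-q/9}\to\infty,
\end{equation}
they prove $\Gamma$-convergence to $\F_{\varphi,2\varphi}$ for a weighted $\ell^1$-norm $\varphi$. The curvature term has two roles there. It makes the rigidity estimate of \cite{FKZ1} applicable, and it suppresses all microscopic relaxation of interfaces.

The purpose of this paper is to describe that relaxation. We obtain three results, valid for all $d\ge2$.
\begin{enumerate}
\item The theorem of \cite{FKZ} holds for every $\delta_\eps\to0$, without the last condition in \eqref{old} and with a finite lower bound on $\lambda_\eps$ in place of the first (Theorem~\ref{thm:large}).
\item For $\delta_\eps\gg\eps$, which includes the natural scaling $\delta_\eps\sim\sqrt\eps$, we compute the limit for every $\lambda=\lim\lambda_\eps\in[0,\infty]$ (Theorem~\ref{thm:main}). Its densities are the convex envelopes
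\[
f=\conv\min\{\varphi_0+\lambda|\cdot|_1,\ \varphi\},\qquad g=\conv\min\{\psi_0+\lambda|\cdot|_1,\ 2\varphi\},
\]
where $\varphi_0$ is the broken-bond surface tension and $\psi_0$ is given by a minimal cut problem. The value $\lambda=0$ covers the unregularized model. We deduce necessary and sufficient conditions for the limit to be $\F_{\varphi,2\varphi}$ (Corollary~\ref{cor:sharp}).
\item For the unregularized model and arbitrary $\delta_\eps\to0$, a subsequence $\Gamma$-converges to \eqref{limit}, with $f=\varphi_0$ and with $g$ given by a cell formula (Theorem~\ref{thm:general}). For a mass-spring system as in \cite{FKZ}, $g$ depends on the opening as soon as $\delta_\eps=O(\eps)$. Thus the restriction $\delta_\eps\gg\eps$ in (2) is optimal, and subsequences cannot be avoided.
\end{enumerate}
Result (1) needs no additional hypothesis. In (3) we assume that removing atoms from a cell increases its elastic energy at most by a fixed factor. In (2) we also assume that two atoms of a cell are either bonded or decoupled, and we use the smallest curvature energy permitted by the axioms of \cite{FKZ}. We do not identify the limit for intermediate weights when $\delta_\eps=O(\eps)$, nor when $\lambda_\eps\eta_\eps\not\to0$.

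The main difficulty is to show that, near a crack, the atoms split into two sides joined by a negligible number of bonds. Since full gradients are not controlled, the coarea formula does not apply directly. In linear elasticity, the same obstacle restricts the identification of homogenized surface densities in \cite{FPS} to $d=2$. We overcome it by a bound on the total variation of $\log(\sigma+|u|)$, which produces cheap level sets of $|u|$. The tool behind this bound is a piecewise version of the estimate of \cite{FJM} on unions of lattice cells, for which we give a full proof. It is in the spirit of the planar results \cite{FS,F}, and is obtained from the qualitative theorem of \cite{CGP} by classical density estimates and a good-$\lambda$ argument. We then bound perimeter and curvature jointly from below by a calibration, split according to the distance from the non-flat cells. Otherwise we use the blow-up method \cite{FM}, cell formulas of the type introduced in \cite{BFLM}, and Lipschitz truncation \cite{AF}. The treatment of the bulk term follows the scheme of \cite{S,FKZ}.

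Section~\ref{sec:setting} contains the model, the results, and examples. Rigidity is proved in Section~\ref{sec:rig}, and compactness and the Cauchy--Born rule in Section~\ref{sec:comp}. Section~\ref{sec:cell} deals with the cell formulas. The lower and upper bounds follow in Sections~\ref{sec:lower} and~\ref{sec:upper}.

\subsection*{Notation}
We write $|A|$ for Lebesgue measure, $\Per$ for the perimeter in $\R^d$, and $|\cdot|_1$, $|\cdot|_\infty$ for the $\ell^1$- and $\ell^\infty$-norms. Let $Q_r(x):=x+r[-\frac12,\frac12)^d$. For $\nu\in\mathbb S^{d-1}$ we fix an open unit cube $Q^\nu=Q^{-\nu}$ centered at $0$ with two faces normal to $\nu$, and set $H^\pm:=\{\pm z\cdot\nu>0\}$. A \emph{square} is a closed $(d-1)$-dimensional cube. A \emph{site} is a point of $\eps\Z^d$, a \emph{cell} is a cube $i+\eps[0,1]^d$ with $i$ a site, and $\Z_\eps(A):=\eps\Z^d\cap A$. The columns $z_l$ of $Z\in\R^{d\times2^d}$ enumerate $\{\pm\frac12\}^d$, and thereby the vertices of each cell. We refer to \cite{AFP} for $BV$ and $SBV$ functions. The constants $c,C>0$ may change from line to line.

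\section{Setting and main results}\label{sec:setting}

\subsection{Configurations and discrete gradients}
Let $\Omega\subset U\subset\R^d$ be bounded open Lipschitz sets, and suppose that $\partial_D\Omega:=U\cap\partial\Omega$ satisfies $\Hd(\overline{\partial_D\Omega}\setminus\partial_D\Omega)=0$. Fix $u_0\in W^{1,\infty}(\R^d;\R^d)$, a sequence $\eps\to0$, and positive numbers $\delta=\delta_\eps\to0$.

A \emph{configuration} consists of a void $E\subset\Z_\eps(\Omega)$ and a displacement $u\colon\eps\Z^d\to\R^d$. The sites of $\Z_\eps(U)\setminus E$ are \emph{occupied}. We require $u=u_0$ on $\Z_\eps(U\setminus\Omega)$, and $u=0$ at unoccupied sites. The deformation is $\mathrm{id}+\delta u$. On a cell $Q$ with center $x_Q$, let $\bar u$ be the mean of the vertex values, $\tilde u$ their multilinear interpolation, and
\[
\bar\nabla u:=\eps^{-1}\big(u(x_Q+\eps z_l)-\bar u\big)_{l}\in\R^{d\times 2^d}.
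\]
Let $\bar e(u):=\Pi\bar\nabla u$, where $\Pi$ projects onto the orthogonal complement of the matrices $AZ+(b,\dots,b)$ with $A$ skew. Then $\Pi(GZ)=\sym(G)Z$. We denote by $I(Q)$ the index set of the occupied vertices, and call $Q$ \emph{full} if all of them are occupied.

\subsection{The elastic energy}
We set
\[
F^{\rm el}_\eps(u,E):=\eps^d\delta^{-2}\sum\nolimits_Q W\big(I(Q),Z+\delta\bar\nabla u|_Q\big),
\]
where $W\ge0$ and $W(\emptyset,\cdot)=0$. For full cells we write $W_{\rm bulk}$. As in \cite{S,FKZ}, we assume throughout:
\begin{itemize}
\item[(W1)] $W(I,F)$ depends only on the columns $F_l$, $l\in I$, and is invariant under rotations and translations.
\item[(W2)] $W_{\rm bulk}$ vanishes at $Z$ and is $C^3$ near $Z$. Moreover, $W_{\rm bulk}(F)\ge c\dist^2(F,SO(d)Z)$ if $\sum_lF_l=0$.
\item[(W3)] $W(I,\cdot)\le CW_{\rm bulk}$ near $Z$.
\end{itemize}
Let $\mathcal Q:=D^2W_{\rm bulk}(Z)$. The following two conditions are imposed only where stated.
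\begin{itemize}
\item[(M)] $W(I',\cdot)\le CW(I,\cdot)$ whenever $I'\subset I$.
\item[(B)] Each $I$ is partitioned into \emph{clusters}. The function $W(I,\cdot)$ is invariant under translating a single cluster, and $W(I,F)\ge c|F_l-F_m|-C$ if $l,m$ belong to the same cluster.
\end{itemize}
Under (B), a full cell is one cluster. Under (M) and (B), each cluster of $I'\subset I$ is contained in a cluster of $I$: otherwise, starting from $Z$ and moving a cluster of $I$ far away would violate (M).

\subsection{The surface energy}
Let $V=-V\subset\{-1,0,1\}^d\setminus\{0\}$ contain $e_1,\dots,e_d$, and let $c_\xi=c_{-\xi}>0$. Define
\[
F_\eps^{\rm per}(E):=\eps^{d-1}\sum_{i\in E}\sum_{\xi\in V}c_\xi\,\chi_{\Z_\eps(U)\setminus E}(i+\eps\xi),
\]
\[
\varphi_0(\nu):=\frac12\sum_{\xi\in V}c_\xi|\xi\cdot\nu|,\qquad c_k:=\varphi_0(e_k),\qquad \varphi(\nu):=\sum_{k=1}^dc_k|\nu_k|\ \ge\varphi_0(\nu).
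\]
We share the cost of each broken bond equally among the cells containing it, and place it at their centers. This defines a measure $\mu_E$. If a cell $Q\subset U$ has both void and occupied vertices, then $c\eps^{d-1}\le\mu_E(Q)\le C\eps^{d-1}$. Furthermore,
\begin{equation}\label{half}
\mu_E(Q)=c_k\eps^{d-1}\quad\text{if the void vertices of $Q$ form a facet normal to $e_k$.}
\end{equation}

Let $\eta=\eta_\eps\to0$ with $\eta/\eps\in\mathbb N$ and $\eta/\eps\to\infty$. A cell is \emph{flat} if its set of void vertices is the intersection with $U$ of the empty set, of all vertices, or of the vertices of a facet. The set $E$ is \emph{locally flat at} $i$ if all cells meeting $Q_\eta(i)$ are flat. It is \emph{cubic at} $i$ if, on $\Z_\eps(Q_\eta(i)\cap U)$, it agrees with a union of cubes $Q_\eta(k)$, $k\in i_0+\eta\Z^d$, for some site $i_0$. The curvature energy is
\[
F_\eps^{\rm curv}(E):=\eps^d\sum\nolimits_{i\in\Z_\eps(U)}W^{\rm curv}_\eps(i,E),\qquad W_\eps^{\rm curv}\ge0.
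\]
Given weights $\lambda_\eps\ge0$, the axioms of \cite{FKZ} are:
\begin{itemize}
\item[(C1)] $W^{\rm curv}_\eps(i,E)=0$ if $E$ is cubic and locally flat at $i$;
\item[(C2)] $W^{\rm curv}_\eps(i,E)\ge\lambda_\eps/\eta$ if $E$ is not locally flat at $i$;
\item[(C3)] $W^{\rm curv}_\eps(i,E)\le C\lambda_\eps/\eta$ if $E$ is cubic at $i$.
\end{itemize}
The \emph{minimal curvature energy} is the one for which $W_\eps^{\rm curv}$ is $0$ if $E$ is locally flat at $i$, and $\lambda_\eps/\eta$ otherwise. It vanishes identically if $\lambda_\eps=0$. The total energy is $\F_\eps:=F_\eps^{\rm el}+F_\eps^{\rm per}+F_\eps^{\rm curv}$.

\subsection{The continuum limits}
The functional \eqref{limit} is defined for sets $E\subset\Omega$ of finite perimeter and $u\in GSBD^2(U)$ with $u=0$ on $E$ and $u=u_0$ on $U\setminus\Omega$. It is $+\infty$ otherwise. Its surface integrals include the contributions on $\partial_D\Omega$.

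\begin{definition}\label{def:conv}
We write $(u_\eps,E_\eps)\to(u,E)$ if $\bigcup_{i\in E_\eps}Q_\eps(i)\to E$ in $L^1(U)$ and there is a set $\omega\subset U$ of finite perimeter such that $\bar u_\eps\to u$ in measure on $U\setminus\omega$, $|\bar u_\eps|\to\infty$ in measure on $\omega$, and $u=0$ on $\omega$. If $\omega=\emptyset$, we speak of \emph{convergence in measure}.
\end{definition}

\begin{remark}
We fix some conventions differently from \cite{FKZ}. Divergence on $\omega$ is required explicitly, since otherwise a smooth limit could be erased on any set at no cost. Clamped sites count as occupied, so that the boundary condition acts on the body. Summing over all cells adds the constant $\frac12\int_{U\setminus\Omega}\mathcal Q(e(u_0)Z)$ to the limit. Discarding the cells whose base vertex is void, as is done there, is a particular choice of $W(I,\cdot)$.
\end{remark}

\begin{theorem}[Compactness]\label{thm:comp}
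If $F^{\rm el}_\eps(u_\eps,E_\eps)+F_\eps^{\rm per}(E_\eps)\le C$, then a subsequence converges to a pair $(u,E)$ in the domain of \eqref{limit}. There are unions of full cells $T_\eps$ with $|U\setminus(E\cup\omega\cup T_\eps)|\to0$ and
\[
\chi_{T_\eps}\bar e(u_\eps)\rightharpoonup e(u)Z\quad\text{weakly in }L^2(U\setminus\omega).
\]
\end{theorem}

\begin{theorem}[Large weights]\label{thm:large}
Assume {\rm(C1)--(C3)}, $\liminf\lambda_\eps\ge2\max_kc_k$, and $\lambda_\eps\eta_\eps\to0$. Then $\F_\eps$ $\Gamma$-converges to $\F_{\varphi,2\varphi}$.
\end{theorem}

For smaller weights we need two cell problems, which are posed on the whole lattice. Let
\[
E_\eps^\nu:=\{i\in\eps\Z^d:|i\cdot\nu|\le d\eps\},\qquad X^\nu_\eps:=\{i\in\eps\Z^d:i\cdot\nu>d\eps\}.
\]
Under (M) and (B), a \emph{cleavage} is a pair $(X,E)$ of disjoint sets of sites such that, for the void $E$, each cluster of each cell is contained in $X$ or disjoint from $X$. Turning further sites into voids preserves this property. With $\eps=1$, set
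\begin{equation}\label{psi0}
M_N(\nu):=N^{1-d}\min\mu_E(NQ^\nu),\qquad \psi_0(\nu):=\lim_{N\to\infty}M_N(\nu),
\end{equation}
where the minimum is over all cleavages equal to $(X_1^\nu,E_1^\nu)$ outside $(N-4d)Q^\nu$. By Lemma~\ref{lem:psi0}, $\psi_0$ extends to a norm, and $\psi_0\le2\varphi_0$. For $\lambda\in[0,\infty)$ define the convex envelopes
\[
\varphi_\lambda:=\conv\min\{\varphi_0+\lambda|\cdot|_1,\varphi\},\qquad\psi_\lambda:=\conv\min\{\psi_0+\lambda|\cdot|_1,2\varphi\},
\]
and let $\varphi_\infty:=\varphi$, $\psi_\infty:=2\varphi$. The notation is consistent for $\lambda=0$.

\begin{theorem}[All weights]\label{thm:main}
Assume {\rm(M)}, {\rm(B)}, and $\delta_\eps/\eps\to\infty$. Let $F^{\rm curv}_\eps$ be minimal, with $\lambda_\eps\to\lambda\in[0,\infty]$ and $\lambda_\eps\eta_\eps\to0$. Then $\F_\eps$ $\Gamma$-converges to $\F_{\varphi_\lambda,\psi_\lambda}$.
\end{theorem}

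The term $\lambda|\cdot|_1$ is not doubled in $\psi_\lambda$, because the two lips of a crack share one mesoscopic neighborhood. By Theorem~\ref{thm:comp}, in the last two theorems the infima converge, and so do almost minimizers up to subsequences.

\begin{corollary}[Exact range]\label{cor:sharp}
Assume {\rm(M)}, {\rm(B)}, $\delta_\eps/\eps\to\infty$, and let $F^{\rm curv}_\eps$ be minimal. Then $\F_\eps$ $\Gamma$-converges to $\F_{\varphi,2\varphi}$ if and only if
\[
\lambda_\eps\eta_\eps\to0\qquad\text{and}\qquad\liminf_{\eps\to0}\lambda_\eps\ge\lambda_*:=\max_{\nu\ne0}\frac{2\varphi(\nu)-\psi_0(\nu)}{|\nu|_1}.
\]
\end{corollary}

Finally, let $\F_\eps(u,E;A)$ be the elastic and perimeter energy of the cells centered in $A$, and set
\[
m_\eps(a,\nu,\rho):=\rho^{1-d}\inf\big\{\F_\eps(u,E;\rho Q^\nu):(u,E)=(a\chi_{X^\nu_\eps},E^\nu_\eps)\text{ outside }(\rho-4d\eps)Q^\nu\big\}.
\]

\begin{theorem}[No regularization, all scalings]\label{thm:general}
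Assume {\rm(M)} and $F_\eps^{\rm curv}\equiv0$. There is a subsequence, independent of $\Omega$, $U$, $u_0$, along which
\begin{equation}\label{psi}
\psi(a,\nu):=\lim_{\rho\to0}\liminf_{\eps\to0}m_\eps(a,\nu,\rho)=\lim_{\rho\to0}\limsup_{\eps\to0}m_\eps(a,\nu,\rho)
\end{equation}
exists for all $(a,\nu)$, and $\F_\eps$ $\Gamma$-converges to $\F_{\varphi_0,\psi}$ with respect to convergence in measure. The density $\psi$ is lower semicontinuous, and $c\le\psi(a,\nu)\le2\varphi_0(\nu)$ for $a\neq0$.
\end{theorem}

\subsection{Examples}
In this subsection $d=3$.

\begin{example}[Springs]\label{ex:spring}
Let $V$ consist of the nearest and next-nearest neighbors, and for cells which are not full let
\[
W(I,F):=\sum_{l,m\in I,\ z_l-z_m\in V}K_{lm}\big(|F_l-F_m|-|z_l-z_m|\big)^2,\qquad K_{lm}>0.
\]
For full cells we add an orientation penalty so that (W2) holds, as in the example of \cite{FKZ}. Then (M) and (B) hold, the clusters being the components of the graph of springs. In a cleavage, every lattice line with direction in $V$ which passes from one side to the other meets $E$, and hence contains two broken bonds. Counting lines gives $\psi_0=2\varphi_0$.

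Let $c_\xi=\alpha$ for nearest and $c_\xi=\beta$ for next-nearest neighbors. Then
\[
\varphi_0(\nu)=\alpha|\nu|_1+2\beta\sum_{k<l}\max\{|\nu_k|,|\nu_l|\},\qquad\varphi(\nu)=(\alpha+4\beta)|\nu|_1,\qquad \lambda_*=4\beta.
\]
\end{example}

\begin{example}[Perforation]
Let $W(I,\cdot)=0$ unless the cell is full, $V=\{\pm e_1,\pm e_2,\pm e_3\}$, and $c_\xi=1$. Then (M) and (B) hold, and $\varphi_0=\varphi=|\cdot|_1$. Every cell touching $\{x_3=0\}$ has a vertex in $E=(2\Z)^2\times\{0\}$, so $(\{i_3>0\},E)$ is a cleavage. Hence $\psi_0(e_3)\le\frac64<2\varphi_0(e_3)$. In this model, isolated vacancies form a crack which is cheaper than two free surfaces.
\end{example}

\begin{example}[Dependence on the opening]
Consider Example~\ref{ex:spring} without curvature energy, along a subsequence as in Theorem~\ref{thm:general}. We claim that $\psi(\nu,\nu)=2\varphi_0(\nu)$ for every scaling. For $\xi\in V$ with $\xi\cdot\nu>0$, asymptotically $(\rho/\eps)^2\xi\cdot\nu$ lattice lines of direction $\xi$ cross $\nu^\perp\cap\rho Q^\nu$. In a competitor for $m_\eps(\nu,\nu,\rho)$, a line meeting the void costs at least $2c_\xi\eps^2$. Any other line contains a chain of at most $C\rho/\eps$ springs with total elongation at least $c\delta$, and costs at least $c\eps^2/\rho$. For small $\rho$ this proves the claim.

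Suppose now that $\delta_\eps/\eps\to\kappa\in[0,\infty)$. Let $\xi_0=(1,1,0)$ and $\nu=\xi_0/\sqrt2$, and take $a\ne0$ with $2a\cdot\xi_0+\kappa|a|^2=0$. By the implicit function theorem there are $a_\eps\to a$ with $|\xi_0+\eps^{-1}\delta_\eps a_\eps|=|\xi_0|$. Remove the layer $\{i_1+i_2=0\}$ and displace the sites above it by $a_\eps$. Only springs of direction $\xi_0$ cross the layer, and they keep their length. The lower bound in Theorem~\ref{thm:general}, with $U=\Omega$ a ball, gives
\[
\psi(a,\nu)\le\frac1{\sqrt2}\sum_{\xi_1+\xi_2\ne0}c_\xi=2\varphi_0(\nu)-\sqrt2\,c_{\xi_0}<\psi(\nu,\nu).
\]
Thus the unregularized spring model $\Gamma$-converges to $\F_{\varphi_0,2\varphi_0}$ if and only if $\delta_\eps/\eps\to\infty$. If $\delta_\eps$ alternates between $\eps$ and $\sqrt\eps$, there is no $\Gamma$-limit.
\end{example}

\section{Rigidity on unions of cells}\label{sec:rig}

A \emph{cell set} is a finite union of cells. Sobolev spaces on it are understood on its interior, and partitions are understood up to null sets. We prove the following two statements.

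\begin{proposition}\label{prop:rig}
Every cell set $D$ has a partition into cell sets $P_j$ with $\sum_j\Per(P_j)\le4\Per(D)$ such that, for each $y\in H^1(D;\R^d)$, there are $R_j\in SO(d)$ with
\[
\sum\nolimits_j\int_{P_j}|\nabla y-R_j|^2\le C(d)\int_D\dist^2(\nabla y,SO(d)).
\]
\end{proposition}

\begin{corollary}[Logarithmic estimate]\label{cor:log}
Let $D$ be a finite union of full cells of a configuration, and let $\mathcal E$ be their elastic energy. For all $\sigma>0$ and $b\in\R^d$,
\begin{equation}\label{log}
c\sum_{Q\subset D}\frac{\eps^{d-1}\osc_Q\tilde u}{\sigma+\max_Q|\tilde u-b|}\le\int_D\frac{|\nabla\tilde u|}{\sigma+|\tilde u-b|}\le C\Per(D)+\frac C\sigma\sqrt{|D|\,\mathcal E}.
\end{equation}
\end{corollary}

We use two known results. First, on cubes and for $1<s<\infty$, one has $\min_{R\in SO(d)}\|\nabla y-R\|_{L^s}\le C\|\dist(\nabla y,SO(d))\|_{L^s}$, see \cite{FJM,CDM}. Second, let $v$ be an $SBV$ map on a ball with $\Hd(J_v)<\infty$. If $\nabla v$ is a.e.\ a rotation, or a.e.\ skew, then $v$ is affine on each set of a Caccioppoli partition \cite[Theorems 1.1 and A.1]{CGP}.

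Call a matrix \emph{balanced} if its two largest singular values coincide. Skew matrices and multiples of differences of two rotations are balanced, as one sees from their normal forms.

\begin{lemma}\label{lem:hardy}
If $a$ is affine with balanced gradient and $S$ is a bounded set of finite perimeter, then $\int_S|\nabla a|/|a|\le\sqrt d\,\Per(S)$, where $0/0:=0$.
\end{lemma}

\begin{proof}
Let $\nabla a\ne0$. Projecting $a$ onto the two leading singular directions gives an affine subspace $L$ of codimension two with $|a|\ge d^{-1/2}|\nabla a|\,r$, where $r:=\dist(\cdot,L)$. Since $|\nabla r|=1$ and $\Delta r=1/r$ in distributions, the divergence theorem yields $\int_Sr^{-1}\le\Per(S)$.
\end{proof}

\begin{lemma}\label{lem:part}
There is $K=K(d)$ such that every cell set $D$ has a partition into cell sets $P$, of total perimeter at most $4\Per(D)$, each of which satisfies
\begin{align}
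\Hd(\partial P\cap B_r(x))&\le Kr^{d-1}&&\text{for all balls }B_r(x),\label{ahl}\\
\inf\nolimits_{t\in\R}\|v-t\|_{L^{d/(d-1)}(P)}&\le K\|\nabla v\|_{L^1(P)}&&\text{for all }v\in W^{1,1}(P).\label{sob}
\end{align}
\end{lemma}

\begin{proof}
By scaling, let $\eps=1$. Below, $q$ is a dyadic cube of side $\ell(q)\ge1$, and set operations are performed on collections of cells.

\step{1}{Removing porous cubes} If there is a cube with $\Per(D\cap q)>8d\,\ell(q)^{d-1}$, choose a smallest one and split off $D':=D\cap q$. The common boundary of $D'$ and $D\setminus D'$ has area at most $2d\,\ell(q)^{d-1}$, so
\[
\Per(D\setminus D')\le\Per(D)-\tfrac12\Per(D').
\]
As $\ell(q)\ge2$, minimality gives $\Per(D'\cap q')\le16d\,\ell(q')^{d-1}$ for all dyadic $q'$. Repeat with $D\setminus D'$ until no such cube is left, and take the remainder as the last piece. All pieces satisfy the last bound, and their total perimeter is at most $2\Per(D)$.

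\step{2}{Cutting necks} Let $\alpha:=(d-1)/d$ and $J(T):=\Per(T)-|T|^\alpha$. By the isoperimetric inequality, $\frac12\Per\le J\le\Per$. Partition each piece $D'$ into cell sets $P_j$ minimizing $\sum_jJ(P_j)$. Then $\sum_j\Per(P_j)\le2\Per(D')$.

If $P_j$ is divided into two cell sets $T,T'$ with common boundary of area $I$, minimality gives
\[
2I\ge|T|^\alpha+|T'|^\alpha-|P_j|^\alpha\ge(2-2^\alpha)\min\{|T|,|T'|\}^\alpha.
\]
By the coarea formula, \eqref{sob} follows for cellwise constant functions, with the total variation on the right. A general $v$ is compared with its cell averages, using the Sobolev--Poincar\'e inequality on cells and on pairs of cells sharing a facet.

Finally, compare with the partition consisting of $D'\cap q$ and the sets $P_j\setminus q$. Subadditivity of $t\mapsto t^\alpha$ gives
\[
\sum\nolimits_jJ(P_j)\ge\sum\nolimits_jJ(P_j\cap q)+\sum\nolimits_jJ(P_j\setminus q)-4d\,\ell(q)^{d-1}.
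\]
Hence $\sum_jJ(P_j\cap q)\le20d\,\ell(q)^{d-1}$. This implies \eqref{ahl} for $r\ge1$, and the case $r<1$ is trivial.
\end{proof}

In the rest of this section $p:=3/2$.

\begin{lemma}\label{lem:limit}
Let $P_n$ be cell sets, of arbitrary lattice spacings, satisfying \eqref{ahl}. Let $B$ be a ball, $\tau_n>0$, and $\mathcal K_n:=(SO(d)-\Id)/\tau_n$. Let $v_n\in H^1(P_n;\R^d)$ be such that $G_n:=\chi_{P_n}\nabla v_n$ is bounded in $L^p(B)$ and $\dist(G_n,\mathcal K_n)\to0$ in $L^p(B)$.

Then, for a subsequence, $\chi_{P_n}\to\chi_P$ and $G_n\to G$ in $L^1(B)$, with $P\subset B$. Moreover, $P$ is a countable union of sets $S$ on each of which $G$ is constant, and for each of which there are $w_n\in W^{1,1}(P_n\cap B;[0,1])$ with
\begin{equation}\label{sep}
\chi_{P_n}w_n\to\chi_S\ \text{ in }L^1(B),\qquad\int_{P_n\cap B}|\nabla w_n|\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat v_n$ be the componentwise fractional part of $v_n$, extended by zero outside $P_n$. After adding suitable constants to $v_n$, the coarea formula and \eqref{ahl} give $\Hd(J_{\hat v_n}\cap B)\le C$. By $SBV$ compactness \cite[Theorems 4.7 and 4.8]{AFP}, we may assume $\chi_{P_n}\to\chi_P$, $\hat v_n\to v$ in $L^1(B)$, and $G_n\rightharpoonup G=\nabla v$ in $L^p(B)$, with $\Hd(J_v)<\infty$.

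\step{1}{Strong convergence} Truncate the components of $\hat v_n-v$ at heights $\pm\theta_n$, where $\theta_n\to0$ so slowly that $|\{|\hat v_n-v|\ge\theta_n\}|\to0$. Extend the result by zero outside $B$. Its derivative is $\chi_B(G_n-G)+m_n$, with measures satisfying $|m_n|(\R^d)\to0$.

Let $\mathbb P$ be the Helmholtz projection onto gradients, and $\nabla\phi_n:=\mathbb P(\chi_B(G_n-G))$. Then $\nabla\phi_n\rightharpoonup0$ in $L^p$. The operator $1-\mathbb P$ annihilates gradients and is of weak type $(1,1)$. Applying it after mollification, we find that $G_n-G-\nabla\phi_n\to0$ in measure on $B$, and hence in $L^s(B)$ for $s:=5/4$.

On a cube $q\subset B$, let $G_q$ be the mean of $G$. Apply the $L^s$ rigidity estimate to $x+\tau_n(G_qx+\phi_n)$. Since the mean of $\nabla\phi_n$ on $q$ tends to zero,
\[
\limsup_n\|\nabla\phi_n\|_{L^s(q)}\le C\limsup_n\|\dist(G_q+\nabla\phi_n,\mathcal K_n)\|_{L^s(q)}\le C\|G-G_q\|_{L^s(q)}.
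\]
Summing the $s$-th powers over finer and finer grids shows that $G_n\to G$ in $L^1(B)$.

\step{2}{Separation} We may assume $\tau_n\to\tau\in[0,\infty]$. Then $\Id+\tau G\in SO(d)$ a.e.\ if $0<\tau<\infty$, and $G$ is a.e.\ skew otherwise. So $v=\sum_ja_j\chi_{S_j}$ for a Caccioppoli partition of $B$ and affine maps $a_j$ whose differences have balanced gradients. Fix $j$ and set
\[
h_n:=\dist(v_n-a_j,\Z^d),\qquad h:=\dist(v-a_j,\Z^d),\qquad S:=P\cap\{h=0\}.
\]
Then $S\supset P\cap S_j$, and $G=\nabla a_j$ a.e.\ on $\{h=0\}$. As $v-a_j$ is bounded, $h$ is the minimum of finitely many functions $|v-a_j-z|$, $z\in\Z^d$. Lemma~\ref{lem:hardy} therefore shows that $|G-\nabla a_j|/h\in L^1(B)$. By Step~1,
\[
\limsup_n\int_{P_n\cap B}|\nabla(1-h_n/t)_+|\le\frac1t\int_{\{h\le t\}}|G-\nabla a_j|\le\int_{\{0<h\le t\}}\frac{|G-\nabla a_j|}h,
\]
which tends to zero with $t$. Take $w_n:=(1-h_n/t_n)_+$ with $t_n\to0$ slowly.
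\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rig}]
It suffices to prove the estimate, with one rotation, on a cell set $P$ satisfying \eqref{ahl}--\eqref{sob}. These conditions are scale invariant. Given $R\in SO(d)$, put $g:=\chi_P|\nabla y-R|$ and $f:=\chi_P\dist(\nabla y,SO(d))$.

\step{1}{Density} If $v$ vanishes on half of $P$, then \eqref{sob} holds with $t=0$ and a larger constant. Suppose that the sets in Lemma~\ref{lem:limit} satisfy \eqref{sob} and $|B|\le|P_n|/2$. Testing with $\zeta w_n$ gives $\|\zeta\|_{L^{d/(d-1)}(S)}\le C\int_S|\nabla\zeta|$ for Lipschitz $\zeta$ compactly supported in $B$. With radial $\zeta$, we see that $m(r):=|S\cap B_r(x)|$ satisfies $m^{(d-1)/d}\le Cm'$. Thus
\begin{equation}\label{dens}
|S\cap B_r(x)|\ge cr^d\qquad\text{for a.e.\ $x\in S$ and all }B_r(x)\subset B.
\end{equation}
The same argument applies to any $P$ satisfying \eqref{sob}, for $|B_r|\le|P|/2$. As such a set is connected, its diameter is at most $C|P|^{1/d}$.

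\step{2}{A local estimate} There is $C_0=C_0(d)\ge1$ such that for each $\kappa>0$ there is $\kappa'>0$ with the following property. For $\tau>0$ and balls $B$ with $|2B|\le|P|/2$,
\begin{equation}\label{local}
\fint_{2B}g^p\le\tau^p,\quad\fint_{2B}f^p\le(\kappa'\tau)^p\quad\Longrightarrow\quad|B\cap\{g>C_0\tau\}|\le\kappa|B|.
\end{equation}
Indeed, consider a sequence satisfying the hypotheses with $\kappa'\to0$, normalized so that $R=\Id$ and $B=B_1$. Apply Lemma~\ref{lem:limit} on $B_2$ to $v_n:=(y_n-\mathrm{id})/\tau_n$. We have $\fint_{B_2}|G|^p\le1$, and $G$ is constant on each $S$. Hence \eqref{dens} with $r=1$ gives $|G|\le C(d)$ a.e.\ in $B_1$. With $C_0:=C(d)+1$ we get $|B_1\cap\{|G_n|>C_0\}|\to0$. So there is no sequence of counterexamples to \eqref{local}.

\step{3}{Higher integrability} Let $|P|=1$ and $\tau>2\|g\|_{L^p}$. Almost every point of $\{g>C_0\tau\}$ is the center of a ball $B$ with $\fint_{2B}g^p=\tau^p$, and then $|2B|\le1/2$. Let $\mathcal M$ be the uncentered maximal operator. Besicovitch's covering theorem and \eqref{local} give
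\[
|\{g>C_0\tau\}|\le C\kappa\,|\{\mathcal M(g^p)\ge\tau^p\}|+|\{\mathcal M(f^p)>(\kappa'\tau)^p\}|.
\]
Multiply by $\tau$, integrate, and use that $\mathcal M$ is bounded on $L^{2/p}$. For small $\kappa$ the first term on the right is absorbed, and
\begin{equation}\label{higher}
\|g\|_{L^2}\le C\|g\|_{L^p}+C\|f\|_{L^2}.
\end{equation}

\step{4}{Conclusion} If the estimate fails, there are $P_n$ with $|P_n|=1$ and maps $y_n$ such that, after a rotation,
\[
\tau_n:=\|\nabla y_n-\Id\|_{L^2(P_n)}=\min_{R\in SO(d)}\|\nabla y_n-R\|_{L^2(P_n)}>0,\qquad\|f_n\|_{L^2}=o(\tau_n).
\]
By Step~1 we can translate the $P_n$ into a fixed ball. Apply Lemma~\ref{lem:limit} to $(y_n-\mathrm{id})/\tau_n$. By \eqref{sob} and \eqref{sep}, each $S$ is null or equal to $P$. So $G$ is a constant $A$ on $P$, and $\dist(A,\mathcal K_n)\to0$. As $G_n$ is bounded in $L^2$, it converges in $L^p$. Therefore $\|\nabla y_n-R_n\|_{L^p(P_n)}=o(\tau_n)$ for suitable rotations $R_n$. By \eqref{higher} the same holds in $L^2$, a contradiction.
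\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
The first inequality follows from the equivalence of norms on multilinear maps modulo constants. On a full cell, (W2) gives $\dist^2(\Id+\delta\nabla\tilde u,SO(d))\le CW_{\rm bulk}(Z+\delta\bar\nabla u)$. Proposition~\ref{prop:rig} thus provides balanced matrices $A_j:=(R_j-\Id)/\delta$ with
\begin{equation}\label{rigu}
\sum\nolimits_j\int_{P_j}\big(|\nabla\tilde u-A_j|^2+|\bar\nabla u-A_jZ|^2\big)\le C\mathcal E.
\end{equation}
Cut each $P_j$ along level sets of the components of $\tilde u-A_jx$, with levels spaced by $\sigma/\sqrt d$. By the coarea formula, the levels can be chosen so that the pieces have total perimeter at most $4\Per(D)+C\sigma^{-1}\sqrt{|D|\mathcal E}$. On each piece $|\tilde u-b-a|\le\sigma$ for an affine map $a$ with gradient $A_j$, so that
\[
\frac{|\nabla\tilde u|}{\sigma+|\tilde u-b|}\le\frac{|\nabla a|}{|a|}+\frac{|\nabla\tilde u-A_j|}\sigma .
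\]
Lemma~\ref{lem:hardy} and \eqref{rigu} conclude the proof.
\end{proof}

\section{Compactness and the Cauchy--Born rule}\label{sec:comp}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
\step{1}{Compactness} Let $D_\eps$ be the union of the full cells. Only $O(\eps^{1-d})$ cells meet $\partial U$ or have both void and occupied vertices. Hence $\Per(D_\eps)\le C$, and along a subsequence both $U\setminus D_\eps$ and the voids converge to a set $E\subset\Omega$ of finite perimeter. By \eqref{log} with $\sigma=1$ and $b=0$, we have $|\bar u_\eps-\tilde u_\eps|/(1+|\tilde u_\eps|)\to0$ in measure. We may therefore use $\tilde u_\eps$ in Definition~\ref{def:conv}.

Take $P_j,A_j$ as in \eqref{rigu}, and let $T_\eps$ be the union of the $P_j$ with $|A_j|\le\delta^{-1/4}$. By \eqref{log} and \eqref{rigu},
\begin{equation}\label{wild}
\int_{D_\eps\setminus T_\eps}\frac{dx}{1+|\tilde u_\eps|}\le C\delta^{1/4}.
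\end{equation}
Since $R_j^TR_j=\Id$, we have $\sym A_j=-\frac\delta2A_j^TA_j$, which is $O(\delta^{1/2})$ on $T_\eps$. Define $v_\eps:=\tilde u_\eps$ on $T_\eps$, $v_\eps:=\delta^{-1}e_1$ on $D_\eps\setminus T_\eps$, and $v_\eps:=0$ elsewhere. Then $\|e(v_\eps)\|_{L^2}+\Hd(J_{v_\eps})\le C$.

By \cite[Theorem 1.1]{CC}, for a subsequence the set $\omega:=\{|v_\eps|\to\infty\}$ has finite perimeter, and there is $u\in GSBD^2(U)$, vanishing on $\omega$, with $v_\eps\to u$ a.e.\ and $e(v_\eps)\rightharpoonup e(u)$ in $L^2$ on $U\setminus\omega$. By construction $|(D_\eps\setminus T_\eps)\cap U\setminus\omega|\to0$. Together with \eqref{wild}, this gives $(u_\eps,E_\eps)\to(u,E)$ and $|U\setminus(E\cup\omega\cup T_\eps)|\to0$. Clearly $u=0$ on $E$ and $u=u_0$ on $U\setminus\Omega$.

\step{2}{Cauchy--Born rule} Let $H_\eps:=\bar\nabla u_\eps-A_jZ$ on $P_j\subset T_\eps$, and $H_\eps:=0$ elsewhere. By \eqref{rigu}, we may assume $H_\eps\rightharpoonup H$ in $L^2$. Let $(z_l,z_m)$ and $(z_{l'},z_{m'})$ be edges of the unit cube, the second being the translate of the first by $e_k$. Then
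\[
(H_{\eps,m'}-H_{\eps,l'})(x)=(H_{\eps,m}-H_{\eps,l})(x+\eps e_k),
\]
unless the two cells involved are separated by some $\partial P_j$. This happens on a set of measure $O(\eps)$. So the differences of $H$ along parallel edges agree. As its columns sum to zero, $H=GZ$ for a matrix field $G$.

The cell average of $\chi_{T_\eps}(\nabla\tilde u_\eps-A_j)$ is a fixed linear function of $H_\eps$, which maps $GZ$ to $G$. Thus $e(v_\eps)\rightharpoonup\sym G$, and $\sym G=e(u)$ on $U\setminus\omega$. Finally, $\chi_{T_\eps}\bar e(u_\eps)=\Pi H_\eps+O(\delta^{1/2})\rightharpoonup\sym(G)Z$.
\end{proof}

On $T_\eps\cap\{|H_\eps|\le\delta^{-1/4}\}$, which misses only a vanishing part of $T_\eps$, Taylor's formula gives
\[
\delta^{-2}W_{\rm bulk}(Z+\delta\bar\nabla u_\eps)\ge\tfrac12\mathcal Q(\bar e(u_\eps))-C\delta^{1/4}.
\]
By convexity of $\mathcal Q$, every weak$^*$ limit $\mu$ of the elastic energies, regarded as measures on $U$, satisfies
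\begin{equation}\label{bulk}
\mu\ge\tfrac12\mathcal Q(e(u)Z)\,dx .
\end{equation}

\section{The cell formulas}\label{sec:cell}

We start with two elementary constructions.

\emph{Tiling.} Let $\Sigma$ be a polyhedral piece of a hyperplane with normal $\nu$, and take a competitor in $\rho Q^\nu$ with energy $m\rho^{d-1}$. Cover $\Sigma$, except for a strip of width $C\rho$ along its rim, by non-overlapping translates of $\rho Q^\nu$ centered on $\Sigma$. In each of them place the competitor, translated to a site nearest to the center. Along the rest of $\Sigma$, remove the sites within distance $d\eps$. Near the faces of the tiles, all sites within $\sqrt d\,\eps/2$ of the hyperplane are void, so no cell there has occupied vertices on both sides. The energy is thus at most
\begin{equation}\label{tile}
(m+C\eps/\rho)\Hd(\Sigma)+C_\Sigma\,\rho .
\end{equation}
If the competitor is a cleavage, so is the result.

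\emph{Staircases.} Let $\nu=t_1\nu_1+t_2\nu_2$ with $t_k>0$ and linearly independent unit vectors $\nu_k$. In any neighborhood of $\Sigma$ we can replace it by a fine staircase with normals $\nu_1,\nu_2$, closed off along the rim by faces of arbitrarily small area. The faces with normal $\nu_k$ have total area arbitrarily close to $t_k\Hd(\Sigma)$.

\begin{lemma}\label{lem:psi0}
The limit in \eqref{psi0} exists. Its one-homogeneous extension is a norm, and $\psi_0\le2\varphi_0$.
\end{lemma}

\begin{proof}
Take a polyhedral set which agrees with $H^+$ outside a compact subset of $Q^\nu$, with faces $\Sigma_k$ in $Q^\nu$ and inner normals $\nu_k$. Tile each face with an optimal cleavage of size $\rho=N\eps$, and remove all sites within $C\rho$ of the edges. Letting $\eps=1/N'\to0$ gives
\[
\limsup_{N'\to\infty}M_{N'}(\nu)\le\sum\nolimits_k\big(M_N(\nu_k)+C/N\big)\Hd(\Sigma_k).
\]
The half-space itself shows that the limit exists, and staircases show subadditivity. Evenness follows by exchanging the two sides, and $\psi_0\le2\varphi_0$ by testing with $(X_1^\nu,E_1^\nu)$. Finally, each segment of direction $\nu$ crossing $NQ^\nu$ meets a cell with both void and occupied vertices, because full cells are not split. There are thus at least $cN^{d-1}$ such cells, and $\psi_0(\nu)\ge c$.
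\end{proof}

\begin{lemma}\label{lem:psi}
Along a subsequence, \eqref{psi} holds for all $(a,\nu)$. The function $\psi$ is lower semicontinuous, $\psi(-a,-\nu)=\psi(a,\nu)\le2\varphi_0(\nu)$, and $\limsup_\eps m_\eps(a,\nu,\rho)\le\psi(a,\nu)$ for every $\rho>0$.
\end{lemma}

\begin{proof}
We claim that, for all $h>0$,
\begin{equation}\label{compare}
\limsup_{\eps\to0}\big(m_\eps(a',\nu',\rho')-m_\eps(a,\nu,\rho)\big)\le C\Big(|\nu-\nu'|+\frac{\rho+h}{\rho'}+\frac{|a-a'|^2}h\Big).
\end{equation}
Let $\beta:=C_1(|\nu-\nu'|+(\rho+h)/\rho')$ with $C_1=C_1(d)$ large. Testing with the boundary datum gives $\limsup m_\eps\le2\varphi_0$, so we may assume $\beta\le1/4$. The top and bottom faces of the box
\[
R:=\{z\in(1-\beta)\rho'Q^{\nu'}:|z\cdot\nu'|<\beta\rho'\}
\]
lie outside the slab $\{|z\cdot\nu|\le2(\rho+h)\}$. Inside $R$, tile $\nu^\perp$ with an almost optimal competitor for $m_\eps(a,\nu,\rho)$, and let $u$ pass affinely from $a$ to $a'$ in $\{\rho<z\cdot\nu<\rho+h\}$. Outside $R$, use the boundary datum for $(a',\nu')$. Remove the sites within $d\eps$ of the lateral boundary of $R$. By (W2) and (W3), the transition costs at most $C(\rho')^{d-1}|a-a'|^2/h$ in the limit, and the removal costs at most $C\beta(\rho')^{d-1}$. With \eqref{tile}, this proves \eqref{compare}.

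Choose a subsequence along which $m_\eps(a,\nu,\rho)$ converges for all rational $\rho$ and all $(a,\nu)$ in a countable dense set. Let $m^+$ and $m^-$ denote the upper and lower limits along it. Apply \eqref{compare} twice, passing through a rational $\rho'$ and points of the dense set which tend to $(a,\nu)$, and then let $h\to0$. We get
\[
m^+(a,\nu,\rho'')\le m^-(a,\nu,\rho)+C(\rho/\rho'+\rho'/\rho'').
\]
Letting $\rho\to0$ and then $\rho'\to0$ yields $\sup_{\rho''}m^+(a,\nu,\rho'')\le\liminf_{\rho\to0}m^-(a,\nu,\rho)$. So \eqref{psi} holds, with $\psi=\sup_\rho m^+$.

If $(a_k,\nu_k)\to(a,\nu)$, then \eqref{compare} gives $m^+(a,\nu,\rho')\le\liminf_k\psi(a_k,\nu_k)$ for each $\rho'$. This is lower semicontinuity. The symmetry follows from translation invariance.
\end{proof}

To use $\psi$, which is not known to be continuous, we need a rate for the convergence to one-sided traces.

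\begin{lemma}\label{lem:trace}
Let $u\in GSBD^2(U)$, and let $\Gamma\subset U$ be rectifiable with finite measure and contain $J_u$. For $\Hd$-a.e.\ $x\in\Gamma$, with normal $\nu$ and traces $u^\pm(x)$,
\[
\rho^{-1/2}\big(u(x+\rho\,\cdot)-u^\pm(x)\big)\to0\quad\text{locally in measure on $H^\pm$ as }\rho\to0.
\]
\end{lemma}

\begin{proof}
The traces exist by \cite[Theorem 5.2]{DM}. Let $q\subset\subset H^+$ be a cube with $|q\cap\frac12q|>0$; such cubes exhaust $H^+$. At $\Hd$-a.e.\ $x\in\Gamma$, both $\Hd(J_u\cap(x+\rho q))$ and $\int_{x+\rho q}|e(u)|^2$ are $o(\rho^{d-1})$. The Korn--Poincar\'e inequality \cite[Proposition 2]{CCF}, stated for $GSBD$ in \cite{CC}, gives affine maps $a_\rho$ with skew gradient and sets $\omega_\rho$ such that
\begin{gather*}
|\omega_\rho|\le C\rho\,\Hd(J_u\cap(x+\rho q))=o(\rho^d),\\
\int_{(x+\rho q)\setminus\omega_\rho}|u-a_\rho|^2\le C\rho^2\int_{x+\rho q}|e(u)|^2=o(\rho^{d+1}).
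\end{gather*}
Comparing on the overlap of two cubes,
\[
|a_\rho(x)-a_{\rho/2}(x)|+\rho|\nabla a_\rho-\nabla a_{\rho/2}|=o(\rho^{1/2}).
\]
Summing over larger dyadic scales gives $\nabla a_\rho=o(\rho^{-1/2})$. Summing over smaller ones gives $|a_\rho(x)-\lim_ka_{2^{-k}\rho}(x)|=o(\rho^{1/2})$, and this limit must be $u^+(x)$. The argument on $H^-$ is the same.
\end{proof}

\section{Lower bound}\label{sec:lower}

\subsection{Phase functions}
Let $D$ be the union of the full cells. We use two kinds of \emph{phase functions} $s$, each with a norm $g$:
\begin{itemize}
\item for a void, $s:=\chi_D$ and $g:=\varphi_0$;
\item for a cleavage $(X,E)$, $s:=1$ on the full cells with vertices in $X$, $s:=0$ on the other full cells, $s:=\frac12$ outside $D$, and $g:=\psi_0$.
\end{itemize}
In both cases $s$ jumps only across $\partial D$. Thus $|Ds|$ is bounded on each facet by a multiple of the $\mu_E$-measure of an adjacent cell.

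\begin{lemma}\label{lem:calib}
Let $s_n$ be phase functions of one kind on an open set $O$, with spacings $\eps_n\to0$ and uniformly bounded perimeter measures $\mu_n$.
\begin{itemize}
\item[(i)] If $s_n\to s$ in $L^1_{\rm loc}$ and $\mu_n\overset*\rightharpoonup\mu$, then $\mu\ge g(Ds)$.
\item[(ii)] Let $p\in\R^d$ satisfy $p\cdot z\le g(z)$ for all $z$. If $0\le\zeta_n\le1$ are supported in a fixed compact subset of $O$ and $\eps_n\|\nabla\zeta_n\|_\infty\to0$, then
\[
\int\zeta_n\,p\cdot Ds_n\le\int\zeta_n\,d\mu_n+o(1).
\]
\end{itemize}
\end{lemma}

The point of (ii) is that $\zeta_n$ may oscillate on the mesoscale.

\begin{proof}
(i) Let $E$ be the limit of the voids. The difference quotients of their characteristic functions in direction $\xi$ converge to $D_\xi\chi_E$ as distributions. As usual for spin systems (cf.\ \cite{ABC}), this gives
\begin{equation}\label{spin}
\mu\ge\sum\nolimits_\xi c_\xi(-D_\xi\chi_E)_+=\varphi_0(D\chi_E).
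\end{equation}
This settles the first kind. For the second kind $E=\{s=\frac12\}$, and \eqref{spin} takes care of the jumps of height $\frac12$, as $\psi_0\le2\varphi_0$.

Consider a typical point where $s$ jumps from $0$ to $1$, with normal $\nu$ and $\Hd$-density $\vartheta$ of $\mu$. Rescaling and a diagonal argument give cleavages with $s_n\to\chi_{H^+}$ on $Q^\nu$ and $\mu_n(Q^\nu)\to\vartheta$. Fix a small $\sigma>0$. By averaging, there is $h_n\in(\sigma,2\sigma)$ such that, with $o(\eps_n^{1-d})$ exceptions, the sites of the layer $\{|z\cdot\nu-h_n|\le d\eps_n\}$ belong to $X_n$, and those of $\{|z\cdot\nu+h_n|\le d\eps_n\}$ belong to neither $X_n$ nor $E_n$. Make the exceptions void. Use $(X_{\eps_n}^\nu,E^\nu_{\eps_n})$ beyond the two layers and outside $(1-\sigma)Q^\nu$. Finally, remove the sites with $|z\cdot\nu|\le4\sigma$ within $d\eps_n$ of $\partial((1-\sigma)Q^\nu)$. The result is a cleavage, so $M_{1/\eps_n}(\nu)\le\vartheta+C\sigma+o(1)$. Hence $\psi_0(\nu)\le\vartheta$.

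(ii) Let $\theta(z):=\prod_k(1-|z_k|)_+$, whose integer translates sum to one. We claim that for every $\kappa>0$ there is $L\in\mathbb N$ such that, for spacing $1/L$, every phase function on $(-3,3)^d$ satisfies
\begin{equation}\label{bump}
\int\theta\,p\cdot Ds\le\int\theta\,d\mu_E+\kappa m,\qquad m:=\mu_E\big((-2,2)^d\big).
\end{equation}
For each constant $t$, the left side equals $-\int(s-t)\,p\cdot\nabla\theta$. By the relative isoperimetric inequality it is at most $C\min\{1,m^{d/(d-1)}\}$. Along a sequence of counterexamples with $L\to\infty$, the mass $m$ would thus stay bounded and bounded away from zero. Compactness in $BV$ and (i) then give a contradiction.

Rescale \eqref{bump} to the bumps $\theta((\cdot-z)/(L\eps_n))$, $z\in L\eps_n\Z^d$, multiply by $\zeta_n(z)$, and sum. The resulting interpolation of $\zeta_n$ differs from $\zeta_n$ by at most $CL\eps_n\|\nabla\zeta_n\|_\infty=o(1)$. This proves (ii) up to an error $C\kappa$, and $\kappa$ is arbitrary.
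\end{proof}

\subsection{Blow-up and construction of a cleavage}
Let $(u_\eps,E_\eps)\to(u,E)$ with finite lower limit of the energies. Pass to a subsequence realizing it, along which the total energies converge weakly$^*$, as measures on $U$, to some $\mu$. Let $\vartheta$ be the density of $\mu$ with respect to $\Hd$ restricted to $\Gamma:=(J_u\cup\partial^*E)\cap U$. In view of \eqref{bulk}, it remains to bound $\vartheta$ from below by the asserted surface densities.

Fix a typical $x\in\Gamma$, with normal $\nu$. Then $\rho^{1-d}\mu(x+\rho\,\cdot)$ converges to $\vartheta(x)\Hd|_{\nu^\perp}$. Take $\rho_n\to0$, and for each $n$ choose $\eps$ sufficiently small. Let $x_n$ be a site nearest to $x$, and set
\[
u_n(z):=\alpha_n^{-1}\big(u_\eps(x_n+\rho_nz)-u^-(x)\big),\qquad E_n:=(E_\eps-x_n)/\rho_n,
\]
where $\alpha_n=1$ or $\alpha_n=\sqrt{\rho_n}$. The new parameters are $\eps_n:=\eps/\rho_n$, $\eta_n:=\eta_\eps/\rho_n$, $\delta_n:=\alpha_n\delta_\eps/\rho_n$, and $\lambda_n:=\lambda_\eps$. Perimeter and curvature energies are multiplied by $\rho_n^{1-d}$, and the elastic energy by $\rho_n^{2-d}\alpha_n^{-2}$. We choose $\eps$ so small that $\eps_n,\eta_n,\delta_n\to0$, and that the blow-up limits of $\mu$, $E$, $\omega$, and $u$ are inherited by the discrete sequence.

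If $x\in J_u\setminus\partial^*E$, then $E$ has density zero at $x$, since $u=0$ on $E$. Similarly, after orienting $\nu$, the set $\omega$ blows up to $\emptyset$ or to $H^+$. Let $D_n$ be the union of the full cells meeting $\overline{Q^\nu}$, so that $\Per(D_n)\le C$.

\begin{lemma}\label{lem:cut}
Let $x\in J_u\setminus\partial^*E$ be as above, and $\alpha_n=1$.
\begin{itemize}
\item[(i)] There are $s_n\to\chi_{H^+}$ in $L^1(Q^\nu)$, equal to $\frac12$ outside $D_n$ and to $0$ or $1$ in $D_n$, with $|Ds_n|(\operatorname{int}D_n)\to0$.
\item[(ii)] Assume {\rm(M)}, {\rm(B)}, and $\delta_\eps/\eps\to\infty$. Then there are cleavages $(X_n,E_n')$ on $Q^\nu$ with $E_n'\supset E_n$ and $\#(E'_n\setminus E_n)=o(\eps_n^{1-d})$, whose phase functions converge to $\chi_{H^+}$.
\end{itemize}
\end{lemma}

\begin{proof}
The elastic energy $\mathcal E_n$ of the cells meeting $\overline{Q^\nu}$ is $O(\rho_n)$. There are $\beta>0$ and $\sigma_n\to0$ such that, outside sets of vanishing measure, $|\tilde u_n|\le\sigma_n$ on $Q^\nu\cap H^-$ and $|\tilde u_n|\ge2\beta$ on $Q^\nu\cap H^+$. We let $\sigma_n$ decrease so slowly that $\mathcal E_n\le\sigma_n^2$ and, in case (ii), $\sigma_n\delta_n/\eps_n\to\infty$. Then the right side of \eqref{log}, with $\sigma=\sigma_n$, is bounded.

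(i) We have $\int_{D_n}|\nabla\log(\sigma_n+|\tilde u_n|)|\le C$. By the coarea formula, for some $t_n\in(2\sigma_n,\beta)$ the set $\{|\tilde u_n|>t_n\}$ has perimeter at most $C/|\log\sigma_n|$ in the interior of $D_n$. Use its characteristic function on $D_n$.

(ii) Call a cell \emph{torn} if $|u_n(i)-u_n(j)|>\sigma_n$ for two sites of one of its clusters. By (B), such a cell has $W\ge c\sigma_n\delta_n/\eps_n$. The number of torn cells is therefore at most $C\eps_n^{1-d}\mathcal E_n\delta_n/\sigma_n=o(\eps_n^{1-d})$.

Say that $t>0$ \emph{splits} a cell if one of its clusters contains sites with $|u_n|>t$ and sites with $|u_n|\le t$. Let $\ell(Q)$ be the measure of the set of such $t$ with respect to $dt/(\sigma_n+t)$. If $Q$ is not torn, then $\ell(Q)\le2^d$. If it is moreover full, then
\[
\ell(Q)\le\frac{2\osc_Q\tilde u_n}{\sigma_n+\max_Q|\tilde u_n|}.
\]
Only $O(\eps_n^{1-d})$ cells have an occupied vertex without being full. By \eqref{log}, the sum of $\ell(Q)$ over all cells which are not torn is at most $C\eps_n^{1-d}$. Hence some $t_n\in(2\sigma_n,\beta)$ splits at most $C\eps_n^{1-d}/|\log\sigma_n|$ of them.

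Obtain $E_n'$ by adding to $E_n$ the vertices of these cells and of the torn ones, and let $X_n:=\{|u_n|>t_n\}\setminus E_n'$. Removing sites only refines clusters, so this is a cleavage. On the remaining full cells $\osc\tilde u_n\le\sigma_n$, which gives the convergence of the phase functions.
\end{proof}

\subsection{Lower bound in Theorems~\ref{thm:large} and~\ref{thm:main}}
Let $\lambda\in[0,\infty)$ with $\lambda\le\liminf\lambda_\eps$. We treat three cases at once. In each of them $s_n\to\chi_{H^+}$, after orienting $\nu$.
\begin{itemize}
\item[(a)] $x\in\partial^*E$, $s_n:=\chi_{D_n}$, $g:=\varphi_0$, and $k:=1$.
\item[(b)] $x\in J_u\setminus\partial^*E$, $s_n$ is given by Lemma~\ref{lem:cut}(i), $g:=0$, and $k:=2$.
\item[(c)] $x\in J_u\setminus\partial^*E$, $s_n$ is given by Lemma~\ref{lem:cut}(ii), $g:=\psi_0$, and $k:=2$.
\end{itemize}
We prove that
\begin{equation}\label{goal}
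\vartheta(x)\ge g_\lambda(\nu),\qquad g_\lambda:=\conv\min\{g+\lambda|\cdot|_1,k\varphi\}.
\end{equation}
Cases (a) and (b) with $\lambda=2\max_jc_j$ then give the lower bound in Theorem~\ref{thm:large}, and hence that in Theorem~\ref{thm:main} for infinite weight. Cases (a) and (c) give it for finite weight.

Choose $p$ with $p\cdot\nu=g_\lambda(\nu)$ and $p\cdot z\le g_\lambda(z)$ for all $z$. Then $|p_j|\le kc_j$. Since support functions add under Minkowski sums, $p=p'+p''$ with $p'\cdot z\le g(z)$ for all $z$ and $|p''|_\infty\le\lambda$. Let $S_n$ be the union of the cells which are not flat for $E_n$. With $\dist_\infty$ the $\ell^\infty$-distance, set
\[
\phi_n:=\big(1-\dist_\infty(\cdot,S_n)/r_n\big)_+,\qquad r_n:=\eta_n/2-\eps_n .
\]
Then $|\nabla\phi_n|_1\le1/r_n$ and $\eps_n/r_n\to0$. For $\zeta\in C_c^1(Q^\nu;[0,1])$ we write
\[
\int\zeta\,p\cdot Ds_n=\int\zeta(1-\phi_n)\,p\cdot Ds_n+\int\zeta\phi_n\,p'\cdot Ds_n+\int\zeta\phi_n\,p''\cdot Ds_n=:I_1+I_2+I_3.
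\]

In all three cases, up to a measure of vanishing mass, $Ds_n$ is carried by the facets between a full cell and a cell $Q$ which is not full for $E_n$, and the jump there has height $1/k$. If $Q$ is not flat, then $\phi_n=1$ on the facet. If $Q$ is flat, its void vertices form the opposite facet. In that case $Q$ arises only once, and by \eqref{half} the mass of $|p\cdot Ds_n|$ on the facet is at most $\mu_{E_n}(Q)$. As $\zeta(1-\phi_n)$ varies by $o(1)$ on a cell,
\[
I_1\le\int\zeta(1-\phi_n)\,d\mu_{E_n}+o(1).
\]

In case (b) we have $p'=0$. In the other cases we apply Lemma~\ref{lem:calib}(ii), noting that $\mu_{E_n'}-\mu_{E_n}$ has vanishing total variation. Thus
\[
I_2\le\int\zeta\phi_n\,d\mu_{E_n}+o(1).
\]

If $\lambda=0$, then $I_3=0$. Otherwise, let $F^{\rm curv}_n$ be the curvature energy of the sites in $Q^\nu$. If $\phi_n(z)>0$, then $E_n$ is not locally flat at a site nearest to $z$. By (C2), $|\{\zeta\phi_n>0\}|\le\eta_nF_n^{\rm curv}/\lambda_n$ for large $n$. Since $|s_n-\frac12|\le\frac12$,
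\[
I_3=-\int\big(s_n-\tfrac12\big)\,p''\cdot\nabla(\zeta\phi_n)\le\frac\lambda2\Big(\frac1{r_n}+C\Big)\frac{\eta_n}{\lambda_n}F_n^{\rm curv}\le F_n^{\rm curv}+o(1).
\]

Adding the three bounds gives
\[
g_\lambda(\nu)\int_{\nu^\perp}\zeta\,d\Hd\le\limsup_n\big(\mu_{E_n}(Q^\nu)+F_n^{\rm curv}\big)\le\vartheta(x).
\]
Letting $\zeta\uparrow1$ proves \eqref{goal}. \qed

\subsection{Lower bound in Theorem~\ref{thm:general}}
On $\partial^*E$ we use \eqref{spin}. Let $x\in J_u\setminus\partial^*E$, $a:=[u](x)$, and now take $\alpha_n=\sqrt{\rho_n}$, so that the whole energy is multiplied by $\rho_n^{1-d}$. Put $b_n:=a/\sqrt{\rho_n}$. By Lemmas~\ref{lem:psi} and~\ref{lem:trace}, we can arrange that
\[
m_\eps(a,\nu,\rho_n)\to\psi(a,\nu),\qquad\tilde u_n-b_n\chi_{H^+}\to0\quad\text{locally in measure}.
\]
Fix a small $\sigma>0$. We modify $(u_n,E_n)$ into a competitor for the rescaled cell problem.

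\step{1}{Lipschitz approximation} Let $Y:=Q^\nu\cap\{\sigma/2<z\cdot\nu<3\sigma\}$, and let $D$ be the union of the full cells meeting $Y$. The energy of the cells meeting $Y$ tends to zero. Choose $\theta_n\to0$ so slowly that this energy is at most $\theta_n^2$, and that all but $o(\eps_n^{-d})$ sites of $Y$ lie in $D$ and satisfy $|u_n-b_n|\le\theta_n$.

Let $\Theta_n\colon\R^d\to\R^d$ be uniformly Lipschitz, equal to the identity on $B_{\theta_n}$ and to zero outside $B_{2\theta_n}$. Set $w_n:=\Theta_n(u_n(i)-b_n)$ on $Q_{\eps_n}(i)$ for the sites $i\in D$, and $w_n:=0$ elsewhere. For an edge $(i,j)$ of a cell $Q\subset D$,
\[
|w_n(i)-w_n(j)|\le C\theta_n\,\frac{\osc_Q\tilde u_n}{\theta_n+\max_Q|\tilde u_n-b_n|}.
\]
Indeed, the left side is at most $C\min\{\theta_n,\osc_Q\tilde u_n\}$, and it vanishes unless the maximum is at most $2\theta_n+\osc_Q\tilde u_n$. Only $O(\eps_n^{1-d})$ other edges contribute to $Dw_n$. So \eqref{log} gives $|Dw_n|(\R^d)\le C\theta_n$.

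Consider the centered maximal function of $|Dw_n|$. Its value at a site $i$ is at most $C$ times its value at any point of $Q_{\eps_n}(i)$. By the weak type estimate, it exceeds $\sqrt{\theta_n}$ at only $o(\eps_n^{-d})$ sites, and $w_n$ is $C\sqrt{\theta_n}$-Lipschitz on the other sites (see \cite[Theorem 5.34]{AFP}). Extending, we get maps $\ell_n$ with $\|\ell_n\|_{W^{1,\infty}}\to0$ such that all but $o(\eps_n^{-d})$ sites of $Y$ are occupied and satisfy $u_n=b_n+\ell_n$. Call the other sites of $Y$ exceptional.

\step{2}{Gluing} Choose $h_n\in(\sigma,\frac32\sigma)$ such that the layer $Q^\nu\cap\{|z\cdot\nu-h_n|\le d\eps_n\}$ contains $o(\eps_n^{1-d})$ exceptional sites, and make these void. Above the layer, occupy all sites and use the displacement $b_n+\zeta\ell_n$, where the cut-off $\zeta$ is $1$ for $z\cdot\nu\le2\sigma$ and $0$ for $z\cdot\nu\ge3\sigma$.

The perimeter grows by $o(1)$. Cells with a vertex below the layer have only lost atoms, so by (M) those which were changed have total elastic energy $o(1)$. On the cells with no vertex below the layer, the occupied sites carry a displacement with Lipschitz constant $o(1)$. Their energy is $o(1)$ by (W2) and (W3). We do the same in the lower half of $Q^\nu$.

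Next, choose $t_n\in(1-2\sigma,1-\sigma)$ such that the cells within $3d\eps_n$ of $\partial(t_nQ^\nu)$ carry elastic energy $O(\eps_n/\sigma)$. Use the boundary datum $(b_n\chi_{X^\nu_{\eps_n}},E^\nu_{\eps_n})$ outside $t_nQ^\nu$, and remove the sites with $|z\cdot\nu|\le4\sigma$ within $d\eps_n$ of $\partial(t_nQ^\nu)$. By (M), this costs at most $C\sigma+o(1)$. Scaling back,
\[
m_\eps(a,\nu,\rho_n)\le\vartheta(x)+C\sigma+o(1).
\]
Hence $\psi(a,\nu)\le\vartheta(x)$. \qed

\section{Upper bound}\label{sec:upper}

We first reduce to simple pairs, in a way that requires no continuity of the surface densities.

\begin{definition}\label{def:simple}
A function $v$ and a set $G$, given on a neighborhood of $\overline U$, form a \emph{$\sigma$-simple pair} if there are finitely many disjoint squares $\Sigma_i\subset\Omega$ and a compact set $\Lambda$ containing their rims such that:
\begin{itemize}
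\item[(i)] $\Hd(\Lambda)\le\sigma$, $\Lambda$ is disjoint from $\overline{U\setminus\Omega}$, and $(v,G)=(u_0,\emptyset)$ near $\overline{U\setminus\Omega}$;
\item[(ii)] outside $\Lambda\cup\bigcup_i\Sigma_i$, the function $v$ is locally Lipschitz with bounded gradient, and $\chi_G$ is locally constant;
\item[(iii)] near $\Sigma_i$, both $v$ and $\chi_G$ are constant on each side of its hyperplane, and $G$ occupies either one side (\emph{void square}) or none (\emph{crack square}).
\end{itemize}
With $\nu_i$ the normal of $\Sigma_i$ and $a_i$ the jump of $v$ across it, the energy of the pair is
\[
\frac12\int_U\mathcal Q(e(v)Z)+\sum_{\rm void}f(\nu_i)\Hd(\Sigma_i)+\sum_{\rm crack}g(a_i,\nu_i)\Hd(\Sigma_i).
\]
\end{definition}

\begin{lemma}\label{lem:dens}
Let $f,g\ge0$ be bounded Borel densities, independent of the orientation, and let $\F_{f,g}(u,E)<\infty$. There are $\sigma$-simple pairs which converge in measure to $(u,E)$ as $\sigma\to0$, and whose energy is at most $\F_{f,g}(u,E)+o(1)$.
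\end{lemma}

\begin{proof}
\step{1}{Reduction to $SBV^2\cap L^\infty$} By the approximation theorem \cite[Theorem 5.1]{CCS}, there is a set $\omega'$ of arbitrarily small volume and perimeter outside of which $u$ agrees with a function that is $W^{1,2}$ off finitely many $C^1$ hypersurfaces and finitely many cubes contained in $\omega'$. Hence $(u-u_0)\chi_{U\setminus\omega'}\in GSBV^2(U;\R^d)$. Truncate its components at a large height, add $u_0$, and multiply by $\chi_{U\setminus E}$. The constraints are preserved. The strain changes little in $L^2$, and the jump changes only on a set of small $\Hd$-measure. We may thus assume $u\in SBV^2\cap L^\infty$.

\step{2}{Flattening} Let $\Gamma:=(J_u\cup\partial^*E\cup\partial\Omega)\cap U$, and fix a small $\sigma$. Take a typical $x\in\Gamma$ with normal $\nu$, pointing into $\Omega$ if $x\in\partial\Omega$. In the cube $x+\rho Q^\nu$ use the coordinate $t:=(z-x)\cdot\nu/(\sigma\rho)$. As $\rho\to0$, the following hold in this cube.
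\begin{itemize}
\item $\Gamma$ has area $(1+o(1))\rho^{d-1}$, of which $o(\rho^{d-1})$ lies in $\{|t|\ge1\}$. The set $\partial\Omega$ does not meet $\{|t|\ge1\}$.
\item $\int|\nabla u|^2=o(\rho^{d-1})$, and $E$ blows up to $\emptyset$ or to a half-space.
\item The surface energy is $\rho^{d-1}$ times its density at $x$, up to $o(\rho^{d-1})$.
\end{itemize}
Set $b:=u^+(x)$ for $t>4$, and $b:=u^-(x)+\theta(t)(u_0-u_0(x))$ for $t<4$, where the cut-off $\theta$ is $1$ for $t\le2$ and $0$ for $t\ge3$. By Lemma~\ref{lem:trace}, there is $\beta_\rho\to0$ such that $|u-b|\le\beta_\rho\sqrt\rho$ outside a set of measure $o(\rho^d)$. Let $\Theta$ be the componentwise truncation at this height, and let the cut-off $\zeta(t)$ be $0$ for $|t|\le5$ and $1$ for $|t|\ge6$.

In the box $R:=(x+\rho Q^\nu)\cap\{|t|<h\}$, replace $u$ by $u':=b+\zeta\,\Theta(u-b)$, and replace $E$ by its blow-up, shifted to the plane $\{t=4\}$. By Fubini's theorem, we can choose $h\in(6,7)$ so that the new jumps on $\{|t|=h\}$ have area $o(\rho^{d-1})$. The lateral faces of $R$ have area at most $C\sigma\rho^{d-1}$, and
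\[
\int_R|\nabla u'|^2\le C\int_R|\nabla u|^2+C_\sigma\big(\rho^d+\beta_\rho^2\rho^{d-1}\big)=o(\rho^{d-1}).
\]
If $x\in\partial\Omega$, then $u^-(x)=u_0(x)$, and the new pair equals $(u_0,\emptyset)$ on $R\cap\{t<2\}$.

By Morse's covering theorem, finitely many disjoint closed cubes of this kind cover $\Gamma$ up to area $\sigma$. We take them so small that all the errors $o(\rho^{d-1})$ add up to at most $\sigma$, and we modify the pair in each. The part of $\overline{\partial_D\Omega}$ outside the open boxes is compact, with area at most $C\sigma$. Cover it by finitely many small balls of total perimeter at most $C\sigma$ which stay away from the cross-sections $\overline R\cap\{t=4\}$, and put $(u_0,\emptyset)$ in these balls.

The resulting pair $(u',E')$ equals $(u_0,\emptyset)$ near $\overline{U\setminus\Omega}$. Let $\Sigma_i$ be those cross-sections on which it jumps, shrunk by the factor $1-\sigma$. Outside these squares, $w:=(u'-u_0,\chi_{E'})$ has a jump set of area at most $C\sigma$.

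\step{3}{The remaining jumps} Extend $w$ by local reflections to a large ball $B$, creating no jump on $\partial U$. By \cite[Theorem 3.1]{CT}, there are $w_k\to w$ in $L^2$ with $\nabla w_k\to\nabla w$ in $L^2$, whose jump sets are essentially closed and polyhedral, which are smooth with bounded gradient off $\overline{J_{w_k}}$, and which satisfy
\[
\limsup_k\Hd(J_{w_k}\cap\overline A)\le\Hd(J_w\cap\overline A)\qquad\text{for open }A\subset\subset B.
\]
By means of a fixed cut-off function, replace $w_k$ by $w$ in a small neighborhood of the squares, and by $0$ in a small neighborhood of $\overline{U\setminus\Omega}$. For large $k$, the jumps of the result outside the squares, in a small neighborhood of $\overline U$, lie in a compact set of area at most $C\sigma$.

The first $d$ components of the result define $v-u_0$. The gradient of the last component tends to zero in $L^2$. By the coarea formula, it has a level in $(\frac14,\frac34)$ whose level set has area at most $\sigma$. Let $G$ be the corresponding superlevel set. Let $\Lambda$ be the union of this level set, the above compact set, and the rims. The pair $(v,G)$ is $C\sigma$-simple and has the required properties.
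\end{proof}

\begin{proof}[Proof of the upper bounds]
All recovery sequences will converge in measure. By Lemma~\ref{lem:dens} and a diagonal argument, it suffices to approximate $(v\chi_{U\setminus G},G)$, for a $\sigma$-simple pair $(v,G)$, with an energy error $C\sigma$.

\step{1}{Convex envelopes} In Theorem~\ref{thm:main} with $\lambda<\infty$, we assign a cost per area to each square. A void square costs $c_k$ if its normal is $\pm e_k$, and $\varphi_0(\nu)+\lambda|\nu|_1$ otherwise. A crack square costs $\psi_0(\nu)+\lambda|\nu|_1$, or $2c_k$ if its normal is $\pm e_k$ and this is smaller. The convex envelopes of these costs are $\varphi_\lambda$ and $\psi_\lambda$.

Each envelope is the infimum of the total cost over decompositions $\nu=\sum_kt_k\nu_k$ with $t_k>0$ and linearly independent $\nu_k$. We apply the staircase construction at most $d-1$ times, in the regions given by Definition~\ref{def:simple}(iii). Each time, we almost exhaust the new faces by disjoint squares and add the rest to $\Lambda$. This gives a $2\sigma$-simple pair whose assigned costs exceed the original surface energy by at most $\sigma$. So it is enough to realize the assigned costs.

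In Theorem~\ref{thm:large}, which includes $\lambda=\infty$, the same argument reduces to squares with coordinate normals. In Theorem~\ref{thm:general} this step is omitted.

\step{2}{The discrete configuration} Cover $\Lambda$ by a finite union $O$ of open axis-parallel cubes whose sides satisfy $\sum\ell^{d-1}\le C\sigma$. Take them so small that $\overline O$ avoids $\overline{U\setminus\Omega}$ and that the closure of each meets at most one square. Then $\Per(O)$, $|O|$, and $\sum_i\Hd(\Sigma_i\cap\overline O)$ are at most $C\sigma$.

For Theorem~\ref{thm:large}, let $E_\eps$ consist of the sites of $U$ lying in those cubes $Q_\eta(k)$, $k\in\eta\Z^d$, which meet $\overline O\cup\overline G\cup\bigcup_i\Sigma_i$.

For the other theorems, start from $\Z_\eps(U)\cap(O\cup\overline G)$. On the crack squares of cost $2c_k$, remove the sites within distance $d\eps$. On the other crack squares, tile $\Sigma_i\setminus\overline O$ as in Section~\ref{sec:cell}, using only tiles which stay away from $\overline O$, and remove the sites within $d\eps$ of the rest of $\Sigma_i$. In Theorem~\ref{thm:main} the tiles are optimal cleavages of size $N\eps$, and their two sides receive the two values of $v$. By (B), they have no elastic energy. In Theorem~\ref{thm:general} they are almost optimal competitors for $m_\eps(a_i,\nu_i,\rho)$, to which we add the value of $v$ on the lower side.

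In all cases, set $u_\eps:=v$ at the remaining occupied sites. The configuration is admissible for small $\eps$, and it converges in measure to the desired limit outside $O$ and a set of volume $O(\rho)$.

\step{3}{Energy} On each cell outside the tiles, the values of $u_\eps$ at the occupied vertices are those of a function with uniformly bounded Lipschitz constant. The cells which have an occupied vertex but are not full have vanishing total volume. By (W2), (W3), and dominated convergence, the elastic energy outside the tiles is at most $\frac12\int_U\mathcal Q(e(v)Z)+o(1)$.

The perimeter due to $O$ is at most $C\sigma+o(1)$. Counting lattice lines, a void square contributes $\varphi_0(\nu_i)$ per area, and a flat slab contributes $2c_k$. By \eqref{tile} and Lemma~\ref{lem:psi}, a tiled square contributes at most $M_N(\nu_i)+C/N$ per area in Theorem~\ref{thm:main}, and at most $\psi(a_i,\nu_i)$ in Theorem~\ref{thm:general}, elastic energy included. The untiled parts add at most $C\sigma$, plus an error which vanishes with the size of the tiles.

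It remains to estimate the curvature energy. Non-flat cells occur in two places. The first is within $C\eta$ of finitely many $(d-2)$-dimensional planes. They cost at most $C\lambda_\eps\eta_\eps\to0$. In Theorem~\ref{thm:large} these are the only ones, and the bound follows from (C1) and (C3), because $E_\eps$ is cubic. The second place is within $CN\eps$ of a tiled square or of a void square with non-coordinate normal. Since $\eps/\eta\to0$,
\[
\big|\{\dist_\infty(\cdot,\Sigma_i)\le\eta/2+CN\eps\}\big|=(1+o(1))\,\eta\,|\nu_i|_1\,\Hd(\Sigma_i).
\]
For the minimal curvature energy, such a square therefore costs at most $\lambda|\nu_i|_1\Hd(\Sigma_i)+o(1)$.

Letting $\eps\to0$, then $N\to\infty$ or $\rho\to0$, and finally $\sigma\to0$, we obtain the upper bounds.
\end{proof}

This proves Theorems~\ref{thm:large} and~\ref{thm:main}, and Theorem~\ref{thm:general} except for the bound $\psi\ge c$. For the latter, the functions of Lemma~\ref{lem:cut}(i) show that
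\[
1\le\liminf_n|Ds_n|(Q^\nu)\le C\vartheta(x)
\]
at almost every crack point of any sequence with bounded energy. Applying this to a recovery sequence for $(a\chi_{H^+},\emptyset)$ in a ball gives $\psi(a,\nu)\ge c$.

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Suppose first that $\lambda_\eps\eta_\eps\to0$. We have $\psi_\lambda=2\varphi$ if and only if $\lambda\ge\lambda_*$. In that case also $\varphi_\lambda=\varphi$, because $\psi_0\le2\varphi_0$. The assertion follows by applying Theorem~\ref{thm:main} to subsequences along which $\lambda_\eps$ converges.

It remains to see that $\lambda_\eps\eta_\eps\to0$ is necessary. Let $E$ be an axis-parallel cube whose double is compactly contained in $\Omega$, and let $u:=u_0\chi_{U\setminus E}$. Assume that $(u_\eps,E_\eps)$ is a recovery sequence for $\F_{\varphi,2\varphi}(u,E)$. Since $\varphi_0=\varphi$ on coordinate vectors, \eqref{bulk} and \eqref{spin} force $F_\eps^{\rm curv}(E_\eps)\to0$.

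Consider a lattice plane parallel to $e_1$ and $e_2$. If all cells touching it inside the doubled cube are flat, then the mixed second difference of $\chi_{E_\eps}$ vanishes there. On such a slice, $\chi_{E_\eps}$ depends on one coordinate only, and so it is not close in $L^1$ to the slice of $\chi_E$ when the latter is nonempty. Hence at least $c\eps^{2-d}$ of these planes touch a non-flat cell. Each of them contains at least $c(\eta/\eps)^2$ sites at which $E_\eps$ is not locally flat. By (C2), $F^{\rm curv}_\eps(E_\eps)\ge c\lambda_\eps\eta_\eps$, which completes the proof.
\end{proof}

\end{document}
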